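# The Query Complexity of Label-Invariant Properties of Huge Objects

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the huge object model of Goldreich and Ron, a tester gets samples from a distribution over $n$-bit strings and pays for every bit it reads. They posed the challenge of determining which label-invariant properties have query complexity nearly linear in their sample complexity.

We associate with each such property a parameter $m$, called its *resolution*. Loosely speaking, $1/m$ is the smallest probability to which the property is sensitive. We prove the following, suppressing factors polynomial in the proximity parameter $\epsilon$ and constant-factor changes in $\epsilon$.

- The distance to the property can be estimated with $\widetilde O(m)$ non-adaptive queries, and testing it requires $\widetilde\Omega(\min(m,n))$ queries. Hence, when $m\le n$, both tasks have query complexity $\widetilde\Theta(m)$.
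- For every $n$, a label-invariant property that is testable with $s$ samples is testable with $\widetilde O(s^{3/2})$ queries. The exponent $3/2$ is optimal.
- If the property is closed under mapping, then $\widetilde O(s)$ queries suffice, even for estimating the distance. This answers a question of Goldreich and Ron.

No relation of this kind holds for index-invariant properties, or for properties that are label-invariant only over their support.

## 1 Introduction

A distribution tester receives independent samples from an unknown distribution, and must tell whether the distribution has some property or is far from having it. Classically, each sample is read at unit cost. Goldreich and Ron [GR] proposed a model for samples that are too long to read. In their model of *distributions over huge objects*, each sample is an $n$-bit string that is accessed by queries. Two distributions count as close if small changes to the sampled strings turn one into the other.

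A property thus has two complexities: the number of samples needed when they may be read in full, and the number of queries. In general the two are unrelated, because testing a single string is a special case. However, many of the central properties in distribution testing are *label-invariant*, meaning that they depend only on the multiset of probabilities. Here a tester seems to need only to learn which samples are equal, so one may hope that few queries per sample suffice.

Goldreich and Ron showed that this hope is justified for bounded support size, and that it fails for uniformity over a set of a given size. They posed, as a key challenge, the problem of determining for which label-invariant properties it is justified [GR, Sec. 1.3.1]. They also asked whether it is justified for all properties that are closed under mapping.

We show that a single structural parameter governs the query complexity of every label-invariant property. This gives a characterization of the properties sought in the challenge whenever the objects are long enough. It also gives, for every length, the largest possible exponent relating queries to samples.

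### 1.1 The model

Let $\Omega=\{0,1\}^n$, and let $\Delta(x,y)$ be the fraction of locations on which $x$ and $y$ differ. The distance $d(X,Y)$ between distributions over $\Omega$ is the minimum of $\mathrm E[\Delta(x,y)]$ over all couplings of $x\sim X$ and $y\sim Y$. It is at most the total variation distance $\mathrm{TV}(X,Y)$.

A *property* is a non-empty set $\mathcal D$ of distributions over $\Omega$. We say that $X$ is *$\epsilon$-close* to $\mathcal D$ if $d(X,Y)\le\epsilon$ for some $Y\in\mathcal D$, and *$\epsilon$-far* otherwise. We write $d(X,\mathcal D)=\inf_{Y\in\mathcal D}d(X,Y)$.

An algorithm draws independent samples from $X$ and queries their bits, possibly adaptively. We consider two tasks, each to be performed with probability at least $2/3$.

- An *$\epsilon$-tester* accepts if $X\in\mathcal D$ and rejects if $X$ is $\epsilon$-far from $\mathcal D$.
- An *$\epsilon$-estimator* outputs $d(X,\mathcal D)$ up to an additive error of $\epsilon$.

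Let $q_{\mathcal D}(\epsilon)$ be the least number of queries made by an $\epsilon$-tester. Let $s_{\mathcal D}(\epsilon)$ be the least number of samples used by an $\epsilon$-tester, with no limit on its queries. Then $s_{\mathcal D}\le q_{\mathcal D}\le n\cdot s_{\mathcal D}$.

The property $\mathcal D$ is *label-invariant* if $f(Y)\in\mathcal D$ for every $Y\in\mathcal D$ and every bijection $f:\Omega\to\Omega$. It is *closed under mapping* if this holds for every function $f:\Omega\to\Omega$.

All our results hold for each $n$ separately, with universal constants. We do not consider running time. Logarithms are to base 2, and $\delta_x$ denotes the point mass at $x$.

### 1.2 The resolution of a property

We relax a property in two ways. Strings of large probability may be merged, and the probability on the other strings may be redistributed at will.

**Definition 1.1** (Relaxation and resolution): A string $y$ is *$m$-heavy* for $Y$ if $Y(y)\ge1/m$. Let $R_m(Y)$ be the set of all distributions
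$$\sum_{y\ m\text{-heavy}}Y(y)\,\delta_{c_y}\;+\;\beta\nu ,$$
where the $c_y\in\Omega$ are arbitrary and not necessarily distinct, $\nu$ is an arbitrary distribution, and $\beta$ is the total probability of the strings that are not $m$-heavy. Let $\mathcal D^{(m)}=\bigcup_{Y\in\mathcal D}R_m(Y)$.

The *resolution* $\rho_{\mathcal D}(\epsilon)$ is the least integer $m\ge1$ such that every member of $\mathcal D^{(m)}$ is $\epsilon$-close to $\mathcal D$. It is $\infty$ if there is no such $m$.

Note that $\mathcal D\subseteq\mathcal D^{(m+1)}\subseteq\mathcal D^{(m)}$. The definition mentions no algorithm, and it is often easy to evaluate. In the following examples, $\epsilon\le1/4$ is fixed and $\log M=o(n)$.

- *Uniformity over some $M$-set has resolution $M$.* For $m<M$, the relaxation contains every distribution, including the uniform distribution over $\Omega$, which is far from the property. For $m=M$, it consists of the distributions whose probabilities are multiples of $1/M$. These are $\lceil\log M\rceil/n$-close to the property [GR].
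- *Support size at most $M$* has resolution between $M$ and $\lceil M/\epsilon\rceil$.
- *Entropy at most $h$* has resolution at most $\lceil2^{h/\epsilon}\rceil$, since $\beta\le h/\log m$ and merging strings does not increase entropy.

### 1.3 Our Results

#### 1.3.1 Resolution determines the query complexity

**Theorem 1.2** (Estimation at a given resolution): *Let $m\ge\rho_{\mathcal D}(\epsilon)$ be an integer and $\gamma\in(0,1)$. Then $\mathcal D$ has an $(\epsilon+\gamma)$-estimator and an $(\epsilon+3\gamma)$-tester that make $O(\gamma^{-6}m\log^2(2m))$ non-adaptive queries. The queries do not depend on $\mathcal D$.*

For example, the distance from having support size at most $k$ is the $k$-median cost of $X$ in Hamming space. It can therefore be estimated to within $\epsilon$ using $\mathrm{poly}(1/\epsilon)\cdot\widetilde O(k)$ queries.

Our main result is that resolution also gives lower bounds, for every label-invariant property.

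**Theorem 1.3** (Lower bounds in terms of resolution): *There is a constant $\alpha>0$ such that the following holds. Let $\mathcal D$ be label-invariant, $\epsilon\in(0,1/30)$, and $m=\rho_{\mathcal D}(30\epsilon)$.*

1. $s_{\mathcal D}(\epsilon)+1/\epsilon\ \ge\ \alpha\cdot\min\big((\epsilon m)^{2/3},\ 2^{\alpha\epsilon n}\big)$.
2. $q_{\mathcal D}(\epsilon)+1/\epsilon\ \ge\ \alpha\cdot\min\big(\epsilon m/\log^4(2m),\ n/\log(2n)\big)$.
3. *If $\mathcal D$ has an $(\epsilon/4)$-estimator that uses $s$ samples, then* $s+1/\epsilon\ \ge\ \alpha\cdot\min\big(\epsilon m/\log^4(2m),\ 2^{\alpha\epsilon n}\big)$.

*When $m=\infty$, each minimum equals its second term.*

Up to the dependence on $\epsilon$, testing thus takes $\widetilde\Theta(m)$ queries whenever $m\le n$. Distance estimation takes $\widetilde\Theta(m)$ queries, and also $\widetilde\Theta(m)$ samples, as soon as $n$ exceeds a suitable multiple of $\epsilon^{-1}\log m$. Combining Part 2 with Theorem 1.2 gives the following.

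**Corollary 1.4** (Testing is as hard as estimating): *Let $\mathcal D$ be label-invariant and $\epsilon\in(0,1/30)$, and suppose that $t=q_{\mathcal D}(\epsilon)+1/\epsilon$ is smaller than $\alpha n/\log(2n)$. Then $\mathcal D$ has a non-adaptive $31\epsilon$-estimator that makes $O(\epsilon^{-7}t\log^6t)$ queries.*

So, in the sublinear regime, tolerance costs only $\mathrm{poly}(\epsilon^{-1}\log t)$ factors, and adaptivity saves no more than that.

#### 1.3.2 Queries versus samples

The foregoing theorems answer the challenge of [GR] for objects that are at least as long as the resolution. Up to the dependence on $\epsilon$, *the query complexity is nearly linear in the sample complexity exactly when the sample complexity is nearly linear in the resolution.* The next two results make no assumption on $n$.

**Theorem 1.5** (The largest possible gap): *Let $\mathcal D$ be label-invariant, $\epsilon\in(0,1)$, and $t=s_{\mathcal D}(\epsilon/60)+1/\epsilon$. Then $q_{\mathcal D}(\epsilon)=O(\epsilon^{-7}\,t^{3/2}\log^2(2t))$.*

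In particular, a label-invariant property is testable with a number of queries independent of $n$ if and only if it is testable with a number of samples independent of $n$.

The exponent $3/2$ cannot be lowered. For constant $\epsilon$, uniformity over an $M$-set is testable with $O(M^{2/3})$ samples [BC, DKS], and it requires $\widetilde\Omega(M)$ queries when $n\ge M$ (by [CSY], or by Theorem 1.3). Thus, the gap discovered in [GR] is the worst one possible.

**Theorem 1.6** (Properties closed under mapping): *Let $\mathcal D$ be closed under mapping, $\epsilon\in(0,1)$, and $t=s_{\mathcal D}(\epsilon/2)+1/\epsilon$. Then $\mathcal D$ has an $\epsilon$-tester and an $\epsilon$-estimator that make $O(\epsilon^{-7}\,t\log^6(2t))$ non-adaptive queries.*

In [GR], a tester of this type is derived from a tester for the *standard* model, whose sample complexity may be much larger. Whether the same holds with $s_{\mathcal D}$ is left open there.

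**What we do not determine.** When the resolution exceeds $n$, our bounds on the query complexity of *testing* do not match in general. Some such exception is necessary: uniformity over an $M$-set is testable with $O(nM^{2/3})$ queries, which is $o(M)$ for $n=o(M^{1/3})$. We have also not optimized the logarithmic factors or the dependence on $\epsilon$.

#### 1.3.3 Weaker notions of invariance

Two weaker symmetries have been studied in this model. A property is *index-invariant* if it is preserved by permutations of the $n$ locations [CFGMS23]. It is *label-invariant over its support* if it is preserved by the bijections that preserve the union of the supports of its members [GR]. In Section 5 we show that, under either symmetry, a property may be testable with $O(1/\epsilon^2)$ samples and yet require $\Omega(n)$ queries. In the second case this happens even though the support is testable with $O(1/\epsilon)$ queries.

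### 1.4 Orientation and Techniques

**Conventions.** An *atom* of a distribution is a string in its support. For a non-negative vector $a=(a_z)$ and a mapping $\phi$ from its indices to $\Omega$, let $\phi(a)=\sum_za_z\delta_{\phi(z)}$.

We often use *random distributions*. To run an algorithm on a random distribution $A$, we draw $A$ once and take all samples from it. The law of $L$ such samples is $\mathrm E[A^{\otimes L}]$.

#### 1.4.1 Our estimator

The distance from $X$ to $R_m(Y)$ is the cost of a clustering problem in which each cluster has a prescribed mass of at least $1/m$. We show that restricting $X$ to $O(\gamma^{-2}\log m)$ random locations preserves all these costs simultaneously.

A union bound over the possible centers would call for $\Omega(m)$ locations. We use instead the fact that every cluster has density at most $m$ with respect to $X$. This bounds the Rademacher complexity of the set of all clusters by $O(\sqrt{(\log m)/\ell})$ when $\ell$ locations are used.

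#### 1.4.2 Lower bounds

We use a tester as a certificate of closeness: any distribution that it accepts with good probability is close to $\mathcal D$. Given $Y\in\mathcal D$, we want to replace its light atoms by an arbitrary distribution $\nu$ without the tester noticing.

**Illustration: the exponent $3/2$.** Split the light atoms into groups of mass about $s^{-3/2}$, so that, typically, no group receives three of the $s$ samples. Give each light atom an independent label drawn from $\nu$. Two samples from a group then look like two samples from $\nu$, except that with a small probability $p$ they come from the same atom.

Exactly the same behavior arises if the group is replaced by $\nu$ with probability $1-p$, and by a single random atom otherwise. The tester therefore accepts a distribution in which almost all groups were replaced by $\nu$.

**Nearly linear bounds.** If atoms may also be merged, we can imitate $L\approx\log s$ samples per group rather than two. The groups can then have mass about $1/s$. We get this imitation from Markov's inequality for polynomials and a duality argument.

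Merging is allowed when $\mathcal D$ is closed under mapping. It is also allowed, in effect, when the tester ignores $O(\log s)$ locations, because those locations can keep the merged atoms distinct. Estimators, and testers that make few queries, can be made to ignore some locations.

**Making room.** A member of $\mathcal D$ may have so many atoms that no relabeling brings them near $\nu$. We handle this by using the tester twice. The first use yields a member of $\mathcal D$ that is concentrated near few strings, and whose atoms can therefore be moved anywhere.

### 1.5 Related work

**The huge object model.** The model and the questions are due to [GR]. We borrow three ideas from that paper: restricting all samples to the same random locations, hiding the identity of an atom in a few locations, and decoding to the nearest string in a well-separated set.

Canonne, Sen and Yang [CSY] proved $\Omega(M/\log M)$ lower bounds for the properties of being $M$-grained and of being uniform over an $M$-set. Adar, Fischer and Levi [AFL] studied support size in detail. For these specific properties, their bounds are sharper than ours in the logarithmic factors and in $\epsilon$. We know of no earlier bound on $q_{\mathcal D}$ in terms of $s_{\mathcal D}$ and $\epsilon$ alone that covers all label-invariant properties.

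**Testing versus estimation.** Chakraborty et al. [CFGLMS] showed that constant-query testing implies constant-query estimation for index-invariant properties, at the price of a bounded number of exponentiations. For dense graphs, Carenini and Seth [CS] recently obtained a polynomial loss.

Corollary 1.4 has a nearly linear loss. This is impossible for label-invariant properties in the standard model, where the gap is at most nearly quadratic [CFGMS22] and uniformity attains it [VV]. Likewise, adaptivity can save a nearly quadratic factor for index-invariant properties [CFGMS23].

**Methods.** The closest precursor of Theorem 1.3 is Valiant's theorem on low-frequency blindness [V]. It shows that, in the standard model, low-frequency elements are essentially useless for approximating a continuous symmetric quantity. That result needs slack on both sides of the decision, and it loses a factor that depends on the domain size. We need exact membership in $\mathcal D$, a bound that is independent of the domain, and control over the geometry of the labels.

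Moment matching, and its duality with polynomial approximation, are standard tools [RRSS, V, VV, WY]. Our use of Markov's inequality resembles Zhandry's analysis of small-range distributions [Z]. Dimension reduction for clustering in $\ell_p$ spaces is studied in [MMR, CW]; our reduction must work by reading coordinates. The change of measure in Claim 2.2 is the one used in PAC-Bayesian bounds.

### 1.6 Organization

Section 2 presents the estimator and proves Theorem 1.2. Section 3 develops the masking argument and proves Theorem 1.6. Section 4 treats general label-invariant properties and proves Theorems 1.3 and 1.5. Section 5 contains the two counterexamples.

## 2 Estimating the Distance

Call a probability vector $w=(w_0,w_1,\dots,w_k)$ *$m$-legal* if $w_i\ge1/m$ for all $i\ge1$. This implies $k\le m$. For a distribution $P$ over strings of any fixed length, let
$$\mathrm{cost}_w(P)=\min\ \mathrm E\big[\mathbf 1_{I\neq0}\cdot\Delta(x,c_I)\big].$$
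The minimum is over strings $c_1,\dots,c_k$ of that length and over couplings of $x\sim P$ with $I\sim w$.

Let $w(Y)$ list the $m$-heavy probabilities of $Y$, with the remaining mass in coordinate $0$. Then
$$d(X,R_m(Y))=\mathrm{cost}_{w(Y)}(X).\tag{1}$$
To see this, note that a coupling of $X$ with a member of $R_m(Y)$ can be extended by the index $I$ of the component that generated the second string. Conversely, given a coupling of $x$ with $I$, take $\nu$ to be the law of $x$ conditioned on $I=0$.

**Theorem 2.1** (One set of queries for all clustering costs): *For $m\in\mathbb N$ and $\gamma\in(0,1)$, there are $\ell=O(\gamma^{-2}\log(2m))$ and $S=O(\gamma^{-2}m\ell)$ such that the following holds for every $X$. Select $J=(j_1,\dots,j_\ell)$ uniformly in $[n]^\ell$, and let $\widehat P$ be the empirical distribution of the restrictions to $J$ of $S$ samples of $X$. Then, with probability at least $0.9$, every $m$-legal $w$ satisfies $|\mathrm{cost}_w(\widehat P)-\mathrm{cost}_w(X)|\le\gamma$.*

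**Proof.** Let $X_J$ be the restriction of $X$ to $J$. We compare $X$ with $X_J$, and then $X_J$ with $\widehat P$.

**Claim 2.2** (Few locations suffice): *With probability at least $0.95$ over $J$, every $m$-legal $w$ satisfies $|\mathrm{cost}_w(X_J)-\mathrm{cost}_w(X)|\le\gamma/2$.*

*Proof.* For a distribution $Q$ over $\Omega$, let $\mathrm{bias}_Q(j)=\mathrm E_{x\sim Q}[(-1)^{x_j}]$. The best center for $Q$ is the bitwise majority, so
$$\mathrm{cost}_w(X)=\min_{X=\sum_{i\ge0}w_iQ_i}\ \sum_{i\ge1}w_i\cdot\frac{1-\mathrm{avg}_{j\in[n]}|\mathrm{bias}_{Q_i}(j)|}{2},$$
where the $Q_i$ are distributions. The decompositions of $X_J$ are exactly the restrictions of the decompositions of $X$. Hence $\mathrm{cost}_w(X_J)$ is given by the same expression, with the average taken over $J$.

For $i\ge1$, the distribution $Q_i$ belongs to $\mathcal Q=\{Q:Q(x)\le m\cdot X(x)\text{ for all }x\}$. It therefore suffices to bound by $\gamma$ the two quantities
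$$\Phi^\pm=\sup_{Q\in\mathcal Q}\ \pm\Big(\mathrm{avg}_{j\in J}|\mathrm{bias}_Q(j)|-\mathrm{avg}_{j\in[n]}|\mathrm{bias}_Q(j)|\Big).$$

Let $\sigma_1,\dots,\sigma_\ell$ be independent uniform signs. By symmetrization [SB, Lem. 26.2],
$$\mathrm E[\Phi^\pm]\le2\,\mathrm E\sup_{Q\in\mathcal Q}\frac1\ell\sum_r\sigma_r|\mathrm{bias}_Q(j_r)|.$$
The contraction lemma [SB, Lem. 26.9] says that applying a 1-Lipschitz function to each coordinate does not increase such an expected supremum. We may thus drop the absolute values and get
$$\mathrm E[\Phi^\pm]\le2\,\mathrm E\sup_{Q\in\mathcal Q}\mathrm E_Q[h],\qquad\text{where } h(x)=\frac1\ell\sum_r\sigma_r(-1)^{x_{j_r}}.$$

For $\lambda>0$ and $Q\in\mathcal Q$, we have $e^{\lambda\mathrm E_Q[h]}\le\mathrm E_Q[e^{\lambda h}]\le m\cdot\mathrm E_X[e^{\lambda h}]$. Also, $\mathrm E_\sigma[e^{\lambda h(x)}]\le e^{\lambda^2/2\ell}$ for each $x$. Jensen's inequality now gives
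$$\mathrm E_\sigma\sup_{Q\in\mathcal Q}\mathrm E_Q[h]\le\frac{\ln(2m)}{\lambda}+\frac\lambda{2\ell}.$$
Optimizing $\lambda$ yields $\mathrm E[\Phi^\pm]\le2\sqrt{2\ln(2m)/\ell}$, which is at most $\gamma/2$ for a suitable $\ell$. Changing one $j_r$ changes $\Phi^\pm$ by at most $1/\ell$. By McDiarmid's inequality, $\Pr[\Phi^\pm>\gamma]\le e^{-\gamma^2\ell/2}\le0.025$. $\square$

**Claim 2.3** (Few samples suffice): *For every $J$, with probability at least $0.95$, every $m$-legal $w$ satisfies $|\mathrm{cost}_w(\widehat P)-\mathrm{cost}_w(X_J)|\le\gamma/2$.*

*Proof.* Fix centers $c=(c_1,\dots,c_k)$ in $\{0,1\}^\ell$. Set $\Delta_c(x,0)=0$, and $\Delta_c(x,i)=\Delta(x,c_i)$ for $i\ge1$. By linear programming duality, the cheapest coupling of a distribution $P$ with $w$ costs
$$\max_{u\in\mathbb R^{k+1}}\Big\{\sum_iw_iu_i+\mathrm E_P[f_{c,u}]\Big\},\qquad\text{where } f_{c,u}(x)=\min_i\{\Delta_c(x,i)-u_i\}.$$

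We may restrict $u$ to $[0,1]^{k+1}$. Adding a constant to all coordinates of $u$ does not change the objective, so assume $\max_iu_i=1$. Then $f_{c,u}\le0$. Raising a negative $u_i$ to $0$ now leaves $f_{c,u}$ unchanged and does not decrease the objective.

It thus suffices that the expectations of each $f_{c,u}$ under $X_J$ and under $\widehat P$ differ by at most $\gamma/2$. These functions take values in $[-1,1]$ and do not depend on $w$. Rounding $u$ down to multiples of $\gamma/8$ changes them by at most $\gamma/8$. It leaves at most $(m+1)\,2^{m\ell}(8/\gamma+1)^{m+1}=2^{O(m\ell)}$ functions. By Hoeffding's inequality and a union bound, $O(m\ell/\gamma^2)$ samples approximate all their expectations to within $\gamma/4$, with probability at least $0.95$. $\square$

The two claims give the theorem. $\blacksquare$

**Proof of Theorem 1.2.** Obtain $\widehat P$ using $S\ell$ queries, and output $\inf_{Y\in\mathcal D}\mathrm{cost}_{w(Y)}(\widehat P)$. By Eq. (1) and Theorem 2.1, with probability at least $0.9$ the output is within $\gamma$ of $d(X,\mathcal D^{(m)})$. Since $m\ge\rho_{\mathcal D}(\epsilon)$,
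$$d(X,\mathcal D)-\epsilon\le d(X,\mathcal D^{(m)})\le d(X,\mathcal D).$$
This gives the estimator. The tester accepts if and only if the output is at most $\gamma$. $\blacksquare$

## 3 Masking the Light Atoms

### 3.1 A single group

The first part of the next lemma uses only independent random labels. The second part allows arbitrary merging, and handles many more samples.

**Lemma 3.1** (Imitating a few samples): *Let $a$ be a probability vector whose entries are at most $\tau$, and let $\nu$ be a distribution over $\Omega$.*

1. *Let $\phi$ take independent values drawn from $\nu$. There is a random distribution $B$ with $\Pr[B=\nu]\ge1-\tau$ and $\mathrm E[\phi(a)^{\otimes2}]=\mathrm E[B^{\otimes2}]$.*
2. *Suppose that $4L^4\tau\le\eta<1$, where $L\in\mathbb N$. There are a random mapping $\phi$ and a random distribution $B$ with $\Pr[B=\nu]\ge1-\eta$ and $\mathrm E[\phi(a)^{\otimes L}]=\mathrm E[B^{\otimes L}]$.*

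**Proof.** For Part 1, let $p=\sum_za_z^2\le\tau$. With probability $p$, two samples of $\phi(a)$ come from the same index, and then they equal a single draw from $\nu$. Otherwise they are independent draws from $\nu$. So let $B=\nu$ with probability $1-p$, and let $B=\delta_x$ for $x\sim\nu$ otherwise.

For Part 2, consider any $f:\Omega^L\to\mathbb R$. Let $F(P)=\mathrm E_{P^{\otimes L}}[f]$, and let $\|F\|$ be the maximum of $|F(P)|$ over all distributions $P$.

**Independent labels change $F$ very little.** We claim that, for every distribution $P$, if $\phi$ takes independent values drawn from $P$, then
$$\big|\mathrm E[F(\phi(a))]-F(P)\big|\le\eta\,\|F\|.\tag{2}$$
Write $P=\sum_za_zP$, and replace the terms $a_zP$ by $a_z\delta_{\phi(z)}$ one at a time. Consider the step that handles $z$, and fix the labels chosen before it. The other terms sum to $(1-a_z)Q$ for some distribution $Q$. The expected change in this step is $g(a_z)$, where
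$$g(\theta)=\mathrm E_{x\sim P}\big[F((1-\theta)Q+\theta\delta_x)\big]-F((1-\theta)Q+\theta P).$$

The function $g$ is a polynomial of degree at most $L$, and $|g|\le2\|F\|$ on $[0,1]$. Its constant term vanishes. Its linear term vanishes too, because the coefficient of $\theta$ in $(Q+\theta(Q'-Q))^{\otimes L}$ is affine in $Q'$, and $\mathrm E[\delta_x]=P$.

Markov's inequality states that a polynomial $g$ of degree at most $L$ satisfies $\max_{[0,1]}|g'|\le2L^2\max_{[0,1]}|g|$ (see [BE]). Applying it twice gives $|g''|\le8L^4\|F\|$ on $[0,1]$. Hence $|g(a_z)|\le4L^4a_z^2\|F\|$. Summing over $z$ and using $\sum_za_z^2\le\tau$ proves Eq. (2).

**Duality.** Apply Eq. (2) to a distribution $P$ that attains $\|F\|$. This gives
$$(1-\eta)|F(\nu)|\le(1-\eta)\|F\|\le\max_\phi|F(\phi(a))|.$$
Since $f$ was arbitrary, no hyperplane separates $(1-\eta)\nu^{\otimes L}$ from the finitely many vectors $\pm\phi(a)^{\otimes L}$. It therefore lies in their convex hull. That is, for some $p\in[0,1]$ and random mappings $\phi,\phi'$,
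$$(1-\eta)\,\nu^{\otimes L}=p\cdot\mathrm E[\phi(a)^{\otimes L}]-(1-p)\cdot\mathrm E[\phi'(a)^{\otimes L}].$$
Comparing total masses gives $p=1-\eta/2$. Let $B=\nu$ with probability $(1-\eta)/p\ge1-\eta$, and let $B=\phi'(a)$ with the remaining probability, which is $(1-p)/p$. Then $\mathrm E[B^{\otimes L}]=\mathrm E[\phi(a)^{\otimes L}]$. $\blacksquare$

### 3.2 Many groups

**Lemma 3.2** (Replacing the light atoms): *Let $\gamma\in(0,1)$, and let $s\ge1/\gamma$ be an integer. Let $T$ be an $s$-sample algorithm that accepts each distribution that is $\epsilon$-far from $\mathcal D$ with probability at most $0.15$. Let $a$ be a non-negative vector with sum $\beta$, let $\Gamma$ be a non-negative measure on $\Omega$ of mass $1-\beta$, and let $\nu$ be a distribution. Suppose that one of the following holds.*

1. *All entries of $a$ are at most $\gamma/(40s^{3/2})$, and $T$ accepts $\Gamma+\phi(a)$ with probability at least $0.85$ when $\phi$ takes independent values drawn from $\nu$.*
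2. *All entries of $a$ are at most $\gamma/(64s\lceil\log(100s)\rceil^4)$, and $T$ accepts $\Gamma+\phi(a)$ with probability at least $0.85$ for every $\phi$.*

*Then $\Gamma+\beta\nu$ is $(\epsilon+\gamma)$-close to $\mathcal D$.*

**Proof.** Let $\eta=\gamma/4$. In Case 1, set $L=2$ and $\mu=1/(5s^{3/2})$. In Case 2, set $L=\lceil\log(100s)\rceil$ and $\mu=1/(2s)$. In both cases $\mu\le\gamma/2$, the entries of $a$ are at most $\mu/2$, and
$$\binom{s}{L+1}\mu^L\le0.01.\tag{3}$$
Indeed, the left side is at most $1/150$ in Case 1, and at most $s2^{-L}$ in Case 2.

**The two random distributions.** Greedily split the indices of $a$ into groups of masses $\mu_i\in[\mu/2,\mu]$, leaving a remainder $a^0$ of mass less than $\mu/2$. Let $a^i$ be the $i$-th group, normalized to have sum 1. Its entries are at most $\eta$ in Case 1, and at most $\eta/(4L^4)$ in Case 2.

Apply the corresponding part of Lemma 3.1 to each group, independently, to obtain $\phi_i$ and $B_i$. Let $\phi_0$ label the remainder by independent draws from $\nu$, and define
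$$A=\Gamma+\phi_0(a^0)+\sum_{i\ge1}\mu_i\,\phi_i(a^i),\qquad B=\Gamma+\phi_0(a^0)+\sum_{i\ge1}\mu_iB_i.$$
In both cases the hypothesis implies that $T$ accepts $A$ with probability at least $0.85$.

**Indistinguishability.** Generate $s$ samples of $A$, or of $B$, by first choosing the summand from which each sample comes. If no group is chosen more than $L$ times, then the conditional laws of the samples are identical. This holds because the groups are independent and agree on up to $L$ samples.

Some group is chosen more than $L$ times with probability at most $\sum_i\binom s{L+1}\mu_i^{L+1}$, which is at most $0.01$ by Eq. (3). Hence $T$ accepts $B$ with probability at least $0.84$. It follows that $B$ is $\epsilon$-far from $\mathcal D$ with probability at most $0.16/0.85<0.2$.

**Conclusion.** We have $\mathrm E[\mathrm{TV}(B,\Gamma+\beta\nu)]\le\eta+\mu/2\le\gamma/2$. So this distance exceeds $\gamma$ with probability at most $1/2$. Thus some value of $B$ is both $\epsilon$-close to $\mathcal D$ and $\gamma$-close to $\Gamma+\beta\nu$. $\blacksquare$

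### 3.3 Properties closed under mapping

**Proof of Theorem 1.6.** Let $\gamma=\epsilon/8$. By repetition, and by adding unused samples, there is an $(\epsilon/2)$-tester $T$ with error probability at most $0.1$ that uses $s$ samples, where $1/\gamma\le s=O(t)$. Let $m=\lceil64s\lceil\log(100s)\rceil^4/\gamma\rceil$.

Take $Y\in\mathcal D$ and a member $\Gamma+\beta\nu$ of $R_m(Y)$, where $\Gamma=\sum_{y\text{ heavy}}Y(y)\delta_{c_y}$. Let $a$ list the probabilities of the other atoms of $Y$. For every $\phi$, the distribution $\Gamma+\phi(a)$ is the image of $Y$ under a mapping, so it is in $\mathcal D$. By Case 2 of Lemma 3.2, $\Gamma+\beta\nu$ is $(5\epsilon/8)$-close to $\mathcal D$.

Therefore $\rho_{\mathcal D}(5\epsilon/8)\le m=O(\epsilon^{-1}t\log^4(2t))$. Now apply Theorem 1.2 with $\gamma=\epsilon/8$. $\blacksquare$

## 4 General Label-Invariant Properties

When $\mathcal D$ is only label-invariant, we may use only injective labelings. For $\epsilon\in(0,1/30)$ and an integer $s\ge1/\epsilon$, set
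$$m_1=\Big\lceil\frac{40s^{3/2}}\epsilon\Big\rceil,\qquad m_2=\Big\lceil\frac{64s\lceil\log(100s)\rceil^4}\epsilon\Big\rceil,$$
$$K=100s^2(m_1+m_2),\qquad b=\lceil\log(1000sK)\rceil.$$
Note that $b=O(\log s)$. Call an algorithm *blind* if it never queries the first $b$ locations of any sample.

### 4.1 From a tester to a bound on the resolution

**Theorem 4.1** (Testability implies bounded resolution): *Let $\mathcal D$ be label-invariant, and suppose that $b\le\epsilon n/5$. Let $T$ be an $\epsilon$-tester for $\mathcal D$ that uses $s$ samples and errs with probability at most $0.11$. Then $\rho_{\mathcal D}(30\epsilon)\le2m_1$. If $T$ is blind, then also $\rho_{\mathcal D}(30\epsilon)\le2m_2$.*

**Proof.** Let $m=m_1$ for the first assertion and $m=m_2$ for the second. Fix $Y\in\mathcal D$ and $X\in R_{2m}(Y)$. We show that $X$ is $27\epsilon$-close to $\mathcal D$. Throughout, we use $b\le n/150$.

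**Passing to a concentrated member of $\mathcal D$.** The first step replaces $Y$ by a distribution that lies mostly near a small set. Let $\Delta(z,W)$ denote the distance from $z$ to the nearest string in $W$.

**Claim 4.2** (A concentrated substitute for $Y$): *There are $Z\in\mathcal D$, a set $W$ of at most $K+1$ strings, and $X'\in R_m(Z)$, such that $\mathrm E_{z\sim Z}[\Delta(z,W)]\le\epsilon$ and $\mathrm{TV}(X,X')\le18\epsilon$.*

*Proof.* Greedily pack the atoms of $Y$ that have probability less than $1/K$ into bins of mass less than $2/K$, so that all bins but at most one have mass at least $1/K$. Merging each bin gives a probability vector $u$ with at most $K+1$ entries. Since $2/K\le1/(2m)$, the entries of $u$ that are at least $1/(2m)$ are exactly the $2m$-heavy probabilities of $Y$.

The merging changes the pattern of equalities among $s$ samples only if two of them fall in the same bin. This has probability at most $\binom s2\cdot2/K\le0.01$. Under a uniformly random injective labeling, the law of the samples is determined by that pattern. A random relabeling of $Y$ is in $\mathcal D$, so $T$ accepts a random injective labeling of $u$ with probability at least $0.88$.

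The probability that two of these labels are at distance less than $1/3$ is at most $(K+1)^2e^{-n/18}\le0.01$. Hence there is a labeling $U$ of $u$ that $T$ accepts with probability greater than $0.11$, and whose support $W$ has pairwise distances at least $1/3$. Since $T$ is an $\epsilon$-tester, $d(U,Z)\le\epsilon$ for some $Z\in\mathcal D$. In particular, $\mathrm E_{z\sim Z}[\Delta(z,W)]\le\epsilon$.

Let $g(z)$ be a string in $W$ nearest to $z$. If $v\in W$ and $v\ne g(z)$, then $\Delta(v,z)\ge1/6$. An optimal coupling of $U$ and $Z$ therefore shows that $\mathrm{TV}(U,g(Z))\le6\epsilon$.

Write $X=\sum_{v\in W}U(v)\kappa_v$, where each $\kappa_v$ is a distribution, and $\kappa_v$ is a point mass whenever $U(v)\ge1/(2m)$. Then $\sum_zZ(z)\kappa_{g(z)}$ is within total variation distance $6\epsilon$ of $X$.

Call $z$ *exceptional* if $Z(z)\ge1/m$ and $U(g(z))<1/(2m)$. Replacing $\kappa_{g(z)}$ by $\delta_z$ for each exceptional $z$ gives a distribution $X'\in R_m(Z)$. If $v=g(z)$ for an exceptional $z$, then $g(Z)(v)>2U(v)$, and so $g(Z)(v)\le2\,(g(Z)(v)-U(v))$. The exceptional atoms thus have total mass at most $2\,\mathrm{TV}(U,g(Z))\le12\epsilon$. $\square$

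Write $X'=\sum_{z\ m\text{-heavy}}Z(z)\delta_{c_z}+\beta\nu$. It remains to show that $X'$ is $9\epsilon$-close to $\mathcal D$.

**Adding noise to the labels.** Let $r(z)=n\cdot\Delta(z,W)$, and let $V(t)$ be the number of strings of Hamming weight at most $t$. We assign to each atom $z$ of $Z$ an independent noise string $N_z$, according to its type.

- $z$ is *large* if $Z(z)\ge1/K$. Then $N_z$ is uniform on $\{0,1\}^b0^{n-b}$.
- $z$ is *near* if $Z(z)<1/K$ and $r(z)\le n/6$. Then $N_z$ is uniform on the strings of weight at most $r(z)+b$.
- $z$ is *remote* otherwise. Then $N_z$ is uniform on $\Omega$.

In all three cases, the weight of $N_z$ is at most
$$b+6r(z).\tag{4}$$
Let $\nu_z$ be the law of $x\oplus N_z$ for $x\sim\nu$, and let $\Lambda=\sum_{z\text{ not large}}Z(z)\nu_z$.

**Claim 4.3** (Noisy labels are as good as injective ones): *For any strings $(x_z)_{z\text{ large}}$, the tester $T$ accepts the random distribution*
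$$\sum_{z\text{ large}}Z(z)\,\delta_{x_z\oplus N_z}+\Lambda$$
*with probability at least $0.87$.*

*Proof.* Each atom independently proposes a label. A large atom $z$ proposes $x_z\oplus N_z$, and any other atom $z$ proposes a draw from $\nu_z$.

We turn the proposals into an injective labeling $\psi$. List the large atoms first, followed by the near atoms in non-decreasing order of $r(z)$. A listed atom keeps its proposal if it differs from all earlier proposals. All other atoms, including the remote ones, are mapped by a uniformly random injection into the unused strings. Since $\psi(Z)\in\mathcal D$, the tester accepts it with probability at least $0.89$.

Let $\xi=3K2^{-b}\le0.003/s$. We first show that each listed atom keeps its proposal with probability at least $1-\xi$. For a large atom this is immediate, since there are at most $K$ large atoms.

A near atom $z$ is preceded by at most $K+(K+1)V(r(z))\le3K\cdot V(r(z))$ atoms. It proposes any given string with probability at most $1/V(r(z)+b)$. Now, $\binom n{i+1}\ge2\binom ni$ whenever $i+1\le n/5$, so $V(t+1)\ge2V(t)$ whenever $t+1\le n/5$. As $r(z)+b\le n/5$, we get $V(r(z)+b)\ge2^bV(r(z))$, and the bound follows. By the same calculation, the number of listed atoms is at most $3K\cdot V(\lfloor n/6\rfloor)\le\xi2^n$.

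Fix the $s$ atoms that are sampled from $Z$. With probability at least $1-s\xi$, all the listed atoms among them keep their proposals. Given the proposals of the listed atoms, the labels of the sampled remote atoms are independent uniform strings, conditioned on being distinct and avoiding the kept proposals. The conditioning event has probability at least $1-s(\xi+s2^{-n})\ge1-2s\xi$. So the labels of the sampled atoms are within total variation distance $3s\xi\le0.009$ of their proposals.

Finally, some atom that is not large is sampled twice with probability at most $\binom s2/K\le0.005$. Outside this event, it makes no difference if each such sample receives a fresh proposal. This is exactly sampling from the random distribution in the claim. The acceptance probability is thus at least $0.89-0.009-0.005>0.87$. $\square$

**Applying the masking lemma.** The $m$-heavy atoms are large, because $K\ge m$. Call the other large atoms *medium*. Let $a$ list their probabilities, all of which are below $1/m$, and let $\beta'$ be their sum.

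*General $T$, with $m=m_1$.* In Claim 4.3, take $x_z=c_z$ for heavy $z$, and draw $x_z\sim\nu$ independently for medium $z$. The medium labels are then independent draws from the distribution $\nu^+$ obtained from $\nu$ by randomizing the first $b$ bits. By averaging, we can fix the noise of the heavy atoms while keeping the acceptance probability at least $0.87$.

Let $\Gamma=\sum_{z\text{ heavy}}Z(z)\delta_{c_z\oplus N_z}+\Lambda$. By Case 1 of Lemma 3.2, with $\gamma=\epsilon$, the distribution $X^*=\Gamma+\beta'\nu^+$ is $2\epsilon$-close to $\mathcal D$.

*Blind $T$, with $m=m_2$.* The noise of the large atoms is confined to locations that $T$ never reads. Let $\Gamma=\sum_{z\text{ heavy}}Z(z)\delta_{c_z}+\Lambda$. Claim 4.3 then says that $T$ accepts $\Gamma+\phi(a)$ with probability at least $0.87$ for *every* $\phi$. By Case 2 of Lemma 3.2, with $\gamma=\epsilon$, the distribution $X^*=\Gamma+\beta'\nu$ is $2\epsilon$-close to $\mathcal D$.

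**Conclusion.** In both cases, $X^*$ is obtained from $X'$ by adding to the component of each atom $z$ either the noise $N_z$ or nothing. By Eq. (4) and Claim 4.2,
$$d(X',X^*)\le b/n+6\,\mathrm E_{z\sim Z}[\Delta(z,W)]\le7\epsilon.$$
Hence $X$ is $(18+7+2)\epsilon$-close to $\mathcal D$. $\blacksquare$

### 4.2 Deriving the main results

**Proof of Theorem 1.3.** In each part, let $t$ denote the left side of the inequality. Using a constant number of repetitions, and adding unused samples, we may assume that the algorithm errs with probability at most $0.1$ and uses $s'$ samples, where $1/\epsilon\le s'=O(t)$. In Part 2 we may also assume that it makes at most $s'$ queries. Let $m_1,m_2,b$ be defined from $s'$ as above.

If $b>\epsilon n/5$, then $t\ge2^{\Omega(\epsilon n)}$. So in Parts 1 and 3 we may assume that $b\le\epsilon n/5$.

*Part 1.* Theorem 4.1 gives $m\le2m_1=O(t^{3/2}/\epsilon)$.

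*Part 2.* If $100s'b>n$, then $t=\Omega(n/\log(2n))$ and we are done. Otherwise $b\le n/(100s')\le\epsilon n/5$, and we make the tester blind as follows. Choose a uniformly random permutation $\pi$ of $[n]$, and answer a query to location $j$ of a sample $x$ by $x_{\pi(j)}$. If $\pi(j)\le b$, halt and reject instead.

Permuting the locations is an isometric bijection of $\Omega$. It therefore preserves both membership in $\mathcal D$ and being far from $\mathcal D$. To bound the probability of halting, reveal $\pi$ only as needed. Each time the tester names a new location, its image is uniform among the unused values, whatever the previous answers were. The revealed values thus form a prefix of a uniformly random ordering of $[n]$. They hit $[b]$ with probability at most $s'b/n\le0.01$.

We have obtained a blind tester with error probability at most $0.11$. Theorem 4.1 gives $m\le2m_2=O(\epsilon^{-1}t\log^4t)$, which implies $t=\Omega(\epsilon m/\log^4(2m))$.

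*Part 3.* Run the estimator while answering all queries to the first $b$ locations by $0$, and accept if and only if its output is at most $\epsilon/2$. Zeroing these locations moves the distribution by at most $\epsilon/5$. With probability at least $0.9$, the output is therefore at most $0.45\epsilon$ on a member of $\mathcal D$, and at least $0.55\epsilon$ on a distribution that is $\epsilon$-far. This is a blind $\epsilon$-tester, and we conclude as in Part 2. $\blacksquare$

**Proof of Theorem 1.5.** Take an $(\epsilon/60)$-tester with error probability at most $0.1$ and $s$ samples, where $60/\epsilon\le s=O(t)$. Define $m_1$ and $b$ from $s$ and $\epsilon/60$.

If $b>\epsilon n/300$, then $n=O(\epsilon^{-1}\log(2t))$, and reading the samples in full takes $O(\epsilon^{-1}t\log(2t))$ queries. Otherwise, Theorem 4.1 gives $\rho_{\mathcal D}(\epsilon/2)=O(t^{3/2}/\epsilon)$. Now apply Theorem 1.2 with $\gamma=\epsilon/6$. $\blacksquare$

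## 5 Weaker Invariances

The lower bounds in this section hold for a constant $\epsilon>0$ and infinitely many $n$.

**Proposition 5.1** (Index-invariance does not suffice): *There is an index-invariant property that is testable with $O(1/\epsilon^2)$ samples and requires $\Omega(n)$ queries.*

**Proof.** Let $\theta(X)$ be the probability that two independent samples of $X$ have an odd inner product, and let $\mathcal D=\{X:\theta(X)\le1/4\}$. If $\theta(X)\le1/4+\epsilon/2$, then $(1-\epsilon)X+\epsilon\delta_{0^n}$ is in $\mathcal D$, because $(1-\epsilon)^2(1+2\epsilon)\le1$. To test $\mathcal D$, it thus suffices to estimate $\theta(X)$ to within $\epsilon/5$, which takes $O(1/\epsilon^2)$ samples.

Next, we show that the uniform distribution over $\Omega$ is $0.01$-far from $\mathcal D$ for large $n$. Suppose that $X$ is $0.01$-close to it. In an optimal coupling, at most $0.1$ of the mass moves farther than $0.1$. So $X=X_1+X_2$, where $X_2$ has mass at most $0.1$, and $X_1(x)\le V(0.1n)2^{-n}\le2^{-0.53n}$ for all $x$. The matrix with entries $(-1)^{\langle x,y\rangle}$ has spectral norm $2^{n/2}$. Hence
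$$|1-2\theta(X)|\le0.2+2^{n/2}\|X_1\|_2^2\le0.2+2^{-0.03n}<1/2,$$
and $X\notin\mathcal D$.

On the other hand, there are binary self-dual codes of minimum distance $\Omega(n)$ [MST]. The uniform distribution over such a code has $\theta=0$, and its bits are $\Omega(n)$-wise independent and uniform. Distinguishing it from the uniform distribution over $\Omega$ therefore takes $\Omega(n)$ queries. $\blacksquare$

**Proposition 5.2** (Label-invariance over the support does not suffice): *There is a property that is label-invariant over its support $\Pi$, is testable with $O(1/\epsilon^2)$ samples, and requires $\Omega(n)$ queries, although membership of a string in $\Pi$ is testable with $O(1/\epsilon)$ queries.*

**Proof.** Let $C\subseteq\{0,1\}^{n-1}$ be a linear code of constant rate and constant relative distance that is testable with $O(1/\epsilon)$ queries [DELLM, PK]. By counting, for some constant $\zeta>0$ there is a linear functional $\lambda$ on $C$ that is not a sum of at most $\zeta n$ coordinates. Let
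$$\Pi=\{c0:c\in C\}\cup\{c1:c\in C,\ \lambda(c)=0\},$$
and let $\mathcal D$ consist of the uniform distributions over the 2-subsets of $\Pi$.

To test a string for membership in $\Pi$, test its first $n-1$ bits for membership in $C$, or read it entirely if $\epsilon<2/n$. To test $\mathcal D$, read $O(1/\epsilon^2)$ samples. Accept if they take exactly two values, both in $\Pi$, each with frequency $1/2\pm\epsilon/4$.

For $c\in C$, let $X_c$ be uniform on $\{c0,c1\}$. If $\lambda(c)=0$, then $X_c\in\mathcal D$. If $\lambda(c)=1$, then every member of $\mathcal D$ puts at least half its mass on strings whose prefix is a codeword other than $c$, so $X_c$ is $\Omega(1)$-far from $\mathcal D$. For a uniformly random $c\in C$, any $\zeta n$ coordinates are jointly independent of $\lambda(c)$. Hence $\zeta n$ queries do not distinguish the two cases. $\blacksquare$

## References

[AFL] T. Adar, E. Fischer, and A. Levi. Support testing in the huge object model. arXiv:2308.15988.

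[BC] T. Batu and C. Canonne. Generalized uniformity testing. *FOCS*, 2017.

[BE] P. Borwein and T. Erdélyi. *Polynomials and Polynomial Inequalities*. Springer, 1995.

[CFGLMS] S. Chakraborty, E. Fischer, A. Ghosh, A. Levi, G. Mishra, and S. Sen. Testing vs estimation for index-invariant properties in the huge object model. arXiv:2412.02235.

[CFGMS22] S. Chakraborty, E. Fischer, A. Ghosh, G. Mishra, and S. Sen. Exploring the gap between tolerant and non-tolerant distribution testing. arXiv:2110.09972.

[CFGMS23] S. Chakraborty, E. Fischer, A. Ghosh, G. Mishra, and S. Sen. Testing of index-invariant properties in the huge object model. *COLT*, 2023.

[CS] G. Carenini and C. Seth. Testing implies distance estimation with polynomial loss. arXiv:2611.04276.

[CSY] C. Canonne, S. Sen, and J. Q. Yang. Settling the complexity of testing grainedness of distributions, and application to uniformity testing in the huge object model. *ITCS*, 2025.

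[CW] M. Charikar and E. Waingarten. Polylogarithmic sketches for clustering. arXiv:2204.12358.

[DELLM] I. Dinur, S. Evra, R. Livne, A. Lubotzky, and S. Mozes. Locally testable codes with constant rate, distance, and locality. *STOC*, 2022.

[DKS] I. Diakonikolas, D. Kane, and A. Stewart. Sharp bounds for generalized uniformity testing. *NeurIPS*, 2018.

[GR] O. Goldreich and D. Ron. Testing distributions of huge objects. *TheoretiCS* 2, Article 12, 2023.

[MMR] K. Makarychev, Y. Makarychev, and I. Razenshteyn. Performance of Johnson–Lindenstrauss transform for $k$-means and $k$-medians clustering. *STOC*, 2019.

[MST] F. J. MacWilliams, N. J. A. Sloane, and J. G. Thompson. Good self dual codes exist. *Discrete Mathematics* 3, 1972.

[PK] P. Panteleev and G. Kalachev. Asymptotically good quantum and locally testable classical LDPC codes. *STOC*, 2022.

[RRSS] S. Raskhodnikova, D. Ron, A. Shpilka, and A. Smith. Strong lower bounds for approximating distribution support size and the distinct elements problem. *SIAM Journal on Computing* 39(3), 2009.

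[SB] S. Shalev-Shwartz and S. Ben-David. *Understanding Machine Learning: From Theory to Algorithms*. Cambridge University Press, 2014.

[V] P. Valiant. Testing symmetric properties of distributions. *SIAM Journal on Computing* 40(6), 2011.

[VV] G. Valiant and P. Valiant. Estimating the unseen: improved estimators for entropy and other properties. *Journal of the ACM* 64(6), 2017.

[WY] Y. Wu and P. Yang. Chebyshev polynomials, moment matching, and optimal estimation of the unseen. *Annals of Statistics* 47(2), 2019.

[Z] M. Zhandry. How to construct quantum random functions. *FOCS*, 2012.
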